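# A rook-placement proof of the Soshnikov–Fyodorov theorem on Cauchy random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $m\times n$ matrix with independent standard Cauchy entries, $m\ge n$. Soshnikov and Fyodorov proved that $\mathbb E\det(I+zA^{\mathsf T}A/m^2n^2)^{-1/2}\to e^{-2\sqrt z/\pi}$, with error $o(n^{-1/2+\epsilon})$ for real $z$. We give a short elementary proof. Hadamard's inequality bounds the determinant by a product of independent factors, one for each entry. A union bound over pairs of entries in a common row or column controls the loss. For $z=t^2$ the resulting error is at most $t^2/n$, which is the correct order. The same argument proves the sparse version of the theorem under weaker hypotheses.

## 1. The theorem and what is new

Let $m\ge n$, and let $Q$ be a nonempty set of cells of the $m\times n$ board. Put

$$N=|Q|,\qquad d=\text{the largest number of cells of $Q$ in one row or column},\qquad \delta=d/N.$$

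Let $A$ have independent entries of density $1/(\pi(1+x^2))$ in the cells of $Q$, and zeros elsewhere. Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $N^{-2}A^{\mathsf T}A$. For $\operatorname{Re}z>0$ or $z=0$, define

$$F(z)=\mathbb E\det\Big(I+\frac z{N^2}A^{\mathsf T}A\Big)^{-1/2}:=\mathbb E\prod_{i=1}^n(1+z\lambda_i)^{-1/2}.$$

All square roots are principal. Let $(\xi_i)$ be the Poisson process on $(0,\infty)$ with intensity $\rho(u)=1/(\pi u^{3/2})$.

**Theorem 1.** *For every $m$, $n$, $Q$ and every real $t$,*

$$\big|F(t^2)-e^{-2|t|/\pi}\big|\le \delta\,t^2. \tag{1}$$

*Consequently, along any sequence with $\delta\to0$:*

*(a) uniformly on compact subsets of $\{\operatorname{Re}z>0\}$,*

$$F(z)\longrightarrow e^{-2\sqrt z/\pi}=\mathbb E\prod_i(1+z\xi_i)^{-1/2};$$

*(b) uniformly for $t$ in bounded sets, including near $t=0$,*

$$F(t^2)=\exp\Big(-\frac2\pi|t|\,\big(1+O(\delta)\big)\Big).$$

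For the full matrix, $N=mn$ and $\delta=1/n$. Statements (a) and (b), with the weaker error $o(n^{-1/2+\epsilon})$ in (b), are then the main theorem of Soshnikov and Fyodorov [SF, Theorem 1.1].

If each row contains $b$ cells of $Q$, then $N=mb$ and $\delta\le1/b$. This gives their sparse theorem [SF, Theorem 1.2]. They obtain the error $o(b^{-1/2+\epsilon})$, assuming $b\ge n^\alpha$ and $\log m=n^{o(1)}$. We need only $b\to\infty$.

(The arXiv text of [SF] prescribes $b$ entries per *column*, but its proof and its normalization $mb$ use $b$ entries per *row*. Theorem 1 also covers the column model, where the correct normalization is $N=nb$ and $\delta\le\max(1/b,1/n)$.)

### Previous work

The only earlier proof of the full statement that I know is that of [SF], which is also outlined in [S2]. It proceeds as follows.

1. Write $\det^{-1/2}$ as an oscillatory Gaussian integral in $m+n$ variables.
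2. Average over $A$ using the Fourier transform of the Cauchy law.
3. Integrate out $m$ variables and analyse the resulting power of the Gaussian Mills ratio.
4. Apply a large deviation estimate in the remaining $n$ variables. In the sparse case this is done for all rows simultaneously, which is the source of the growth conditions.
5. Pass to complex $z$ by Vitali's theorem, and evaluate the Poisson expectation.

A second line of work proves Poisson convergence of the largest eigenvalues for general heavy tails. Soshnikov [S1] treated Wigner matrices. Auffinger, Ben Arous and Péché [ABP] treated covariance matrices with proportional dimensions, and Heiny and Mikosch [HM] allowed polynomial growth. Sparse and dependent entries are treated in [AT] and [BCHJ]. These arguments separate large entries from small ones, and use norm estimates and eigenvalue perturbation theory. Point process convergence does not by itself give the theorem of [SF], which also involves all the small eigenvalues, a rate, and an unrestricted ratio $m/n$.

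### The contribution

We replace steps 1–4 by a finite comparison, Lemma 2, which reduces the problem to a $1\times1$ matrix. Its proof uses Hadamard's inequality, the Cauchy–Binet formula and a union bound. No integral representation, Fourier transform, special function, concentration estimate or truncation is needed. The full and sparse cases are proved together. Step 5 is kept from [SF].

Two ideas are borrowed. That large entries rarely share a row or column is the principle behind [S1, ABP]. That averaging a determinant over signs leaves a sum over matchings is due to Godsil and Gutman [GG]; see [F, Lemma 2.1] for a weighted form. We prove the case we use. To my knowledge, combining this identity with Hadamard's inequality to prove the theorem is new, as is the explicit bound (1).

Sections 2 and 3 contain the whole proof. Section 4 gives two by-products that the proof does not need.

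## 2. The determinant is nearly a product over the entries

Say that two distinct cells *attack* each other, written $e\sim f$, if they share a row or a column. A *rook placement* is a set of cells, possibly empty, containing no attacking pair.

**Lemma 2.** *Let $X=(x_e)$ be a real $m\times n$ matrix with independent, symmetrically distributed entries. Put*

$$D=\det(I+X^{\mathsf T}X),\qquad P=\prod_e(1+x_e^2),\qquad w_e=\frac{x_e^2}{1+x_e^2}.$$

*Then*

$$0\le \mathbb E D^{-1/2}-\mathbb E P^{-1/2}\le \mathbb E\Big(1-\frac DP\Big)\le\sum_{e\sim f}\mathbb Ew_e\,\mathbb Ew_f,$$

*where the sum is over unordered attacking pairs.*

*Proof.* By Hadamard's inequality, the determinant of a positive definite matrix is at most the product of its diagonal entries. Hence

$$1\le D\le\prod_k\Big(1+\sum_jx_{jk}^2\Big)\le P.$$

It follows that

$$0\le D^{-1/2}-P^{-1/2}=D^{-1/2}\big(1-\sqrt{D/P}\,\big)\le 1-D/P,$$

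which gives the first two inequalities.

For a set $S$ of cells, write $x_S=\prod_{e\in S}x_e$. The Cauchy–Binet formula, applied to $I$ stacked on top of $X$, says that $D$ is the sum of the squares of all minors of $X$, the empty minor being $1$. Each minor is a sum of terms $\pm x_S$, where $S$ runs over the rook placements occupying exactly its rows and columns.

Multiply the entries of $X$ by independent uniform signs. This changes neither $P$ nor the law of $X$. Let $\bar D$ be the average of $D$ over the signs. The cross terms $x_Sx_{S'}$ with $S\ne S'$ average to zero, so

$$\bar D=\sum_{S\text{ a rook placement}}x_S^2,\qquad\text{whereas}\qquad P=\sum_{\text{all }S}x_S^2. \tag{2}$$

Every set missing from the first sum contains an attacking pair. Therefore

$$P-\bar D\le\sum_{e\sim f}\ \sum_{S\supseteq\{e,f\}}x_S^2=P\sum_{e\sim f}w_ew_f .$$

Divide by $P$ and take expectations, using $\mathbb E(\bar D/P)=\mathbb E(D/P)$ and independence. These ratios lie in $[0,1]$, so no moment assumption is needed. ∎

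## 3. Proof of Theorem 1

We use one integral. The function $h(x)=1-(1+x^2)^{-1/2}$ satisfies $0\le h(x)\le x^2/2$, and

$$\int_{\mathbb R}\frac{h(x)}{x^2}\,dx=\left[\frac{\sqrt{1+x^2}-1}{x}\right]_{-\infty}^{\infty}=2. \tag{3}$$

**Proof of (1).** We may assume $t>0$. Put $s=t/N$ and $X=sA$, so that $F(t^2)=\mathbb ED^{-1/2}$. For $e\in Q$, the entry $x_e$ has density

$$\frac{s}{\pi(s^2+x^2)}\le\frac{s}{\pi x^2}.$$

Thus $\mathbb Ew_e\le\frac s\pi\int_{\mathbb R}\frac{dx}{1+x^2}=s$. Each cell of $Q$ attacks at most $2(d-1)$ others, so $Q$ contains at most $N(d-1)$ attacking pairs. By independence, $\mathbb EP^{-1/2}=\varphi^N$, where $\varphi=1-\mathbb Eh(x_e)$. Lemma 2 gives

$$0\le F(t^2)-\varphi^N\le N(d-1)s^2. \tag{4}$$

By (3),

$$\varphi-\Big(1-\frac{2s}\pi\Big)=\frac s\pi\int_{\mathbb R}h(x)\Big(\frac1{x^2}-\frac1{s^2+x^2}\Big)dx=s^2\,\mathbb E\frac{h(x_e)}{x_e^2}\in\Big[0,\frac{s^2}2\Big].$$

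The number $e^{-2s/\pi}-(1-2s/\pi)$ lies in the same interval, so $|\varphi-e^{-2s/\pi}|\le s^2/2$. Since $|a^N-b^N|\le N|a-b|$ for $a,b\in[0,1]$,

$$\big|\varphi^N-e^{-2t/\pi}\big|\le Ns^2/2. \tag{5}$$

The errors in (4) and (5) add up to at most $Nds^2=\delta t^2$. This proves (1).

**Proof of (b).** At $t=0$ both sides equal $1$. For $0<|t|\le T$, (1) gives $F(t^2)=e^{-2|t|/\pi}(1+\eta)$ with $|\eta|\le e^{2T/\pi}\delta t^2$. For small $\delta$ we have $|\eta|\le1/2$, and then

$$|\log(1+\eta)|\le2|\eta|\le 2Te^{2T/\pi}\,\delta\,|t|.$$

This is (b).

**Proof of (a).** If $\operatorname{Re}z>0$ and $\lambda\ge0$, then $|1+z\lambda|\ge1$. So the functions $F$ are holomorphic and bounded by $1$ in the right half-plane. Vitali's theorem says that a uniformly bounded sequence of holomorphic functions on a domain converges locally uniformly if it converges on a set with an accumulation point in the domain. By (1), it follows that $F(z)\to e^{-2\sqrt z/\pi}$ locally uniformly.

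The Laplace functional of a Poisson process is given by

$$\mathbb Ee^{-\sum_i g(\xi_i)}=\exp\Big(-\int_0^\infty(1-e^{-g(u)})\rho(u)\,du\Big)$$

for measurable $g\ge0$ [K, §3.2]. Take $g(u)=\frac12\log(1+t^2u)$ with $t>0$, and substitute $u=x^2/t^2$. By (3),

$$\mathbb E\prod_i(1+t^2\xi_i)^{-1/2}=\exp\Big(-\frac{2t}\pi\int_0^\infty\frac{h(x)}{x^2}\,dx\Big)=e^{-2t/\pi}.$$

Since $\int_0^\infty\min(u,1)\rho(u)\,du<\infty$, we have $\sum_i\xi_i<\infty$ almost surely. Hence $\prod_i(1+z\xi_i)^{-1/2}$ is holomorphic and bounded by $1$ in the right half-plane, and so is its expectation. The identity theorem extends the last formula to the whole half-plane. ∎

## 4. Two by-products

### The rate is optimal

**Proposition 3.** *For the full matrix, any $m=m(n)\ge n$, and fixed $t>0$,*

$$\liminf_{n\to\infty}\ n\big(F(t^2)-e^{-2t/\pi}\big)\ge \frac{t^2}{\pi^2}e^{-4t/\pi}.$$

*Proof.* Keep the notation of Section 3, and put

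$$\alpha=\mathbb E\,x_e^2(1+x_e^2)^{-3/2},\qquad \beta=\mathbb E(1+x_e^2)^{-3/2}=\varphi-\alpha.$$

By dominated convergence, $\alpha/s\to\frac1\pi\int_{\mathbb R}(1+x^2)^{-3/2}dx=2/\pi$. Hence $N\alpha\to2t/\pi$ and $\beta^{N-2}\to e^{-4t/\pi}$. For $n\ge2$, the number of attacking pairs is $K=N(m+n-2)/2\ge N^2/(2n)$.

Apply the inequality $r^{-1/2}-1\ge(1-r)/2$ to $r=D/P$ and average over signs. In the expansion of $P-\bar D$ given by (2), keep only the two-element sets. This yields

$$F(t^2)-\varphi^N\ge\tfrac12\mathbb E\big[P^{-3/2}(P-\bar D)\big]\ge\tfrac12K\alpha^2\beta^{N-2}\ge\frac{t^2e^{-4t/\pi}+o(1)}{\pi^2n}.$$

By (5), replacing $\varphi^N$ with $e^{-2t/\pi}$ costs only $O(n^{-2})$. ∎

### Poisson statistics

Soshnikov and Fyodorov did not deduce Poisson statistics for the eigenvalues from their theorem [SF, Remarks 0 and 4]. Such results were proved later under conditions on the dimensions [ABP, HM, AT]. For Cauchy entries, Lemma 2 gives the conclusion whenever $\delta\to0$.

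**Proposition 4.** *If $\delta\to0$, the point process $(\lambda_i)$ converges in distribution to $(\xi_i)$ in the vague topology on $(0,\infty]$. In particular, $\mathbb P(\lambda_1\le u)\to\exp(-2/(\pi\sqrt u))$ for every $u>0$.*

*Proof.* Take $X=A/N$ and $M=X^{\mathsf T}X$. For $f:[0,\infty)\to\mathbb R$ with $f(0)=0$, put

$$\Delta(f)=\sum_ef(x_e^2)-\sum_if(\lambda_i).$$

If $f$ is concave, then $\Delta(f)\ge0$. This is Schur's classical extension of Hadamard's inequality, followed by subadditivity of $f$:

$$\sum_if(\lambda_i)=\sum_kf(M)_{kk}\le\sum_kf(M_{kk})\le\sum_ef(x_e^2).$$

The first inequality here is Jensen's inequality applied to the spectral decomposition of $M$.

Now let $f\ge0$ be smooth, zero near $0$, and constant near $\infty$. Put $C=\sup_u(1+u)^2|f''(u)|$. Both functions $C\log(1+u)\pm f(u)$ are concave, so

$$|\Delta(f)|\le C\log(P/D).$$

Lemma 2 and the estimates leading to (4) give $\mathbb E(1-D/P)\le\delta$. Hence $\Delta(f)\to0$ in probability. Since $N\ge1/\delta\to\infty$,

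$$\mathbb Ee^{-\sum_ef(x_e^2)}=\Big(1-\frac1N\int_0^\infty\frac{(1-e^{-f(u)})\,du}{\pi\sqrt u\,(u+N^{-2})}\Big)^N\longrightarrow\exp\Big(-\int_0^\infty(1-e^{-f})\rho\,du\Big).$$

Therefore $\mathbb Ee^{-\sum_if(\lambda_i)}$ has the same limit. Approximation from above and below extends this to every continuous $f\ge0$ with compact support in $(0,\infty]$. Convergence of these Laplace functionals is equivalent to convergence in distribution of the point processes [R, Chapter 3]. ∎
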